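# Configuration spaces of surfaces and Kronecker coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cohomology groups of the configuration spaces of $\mathbb R^3$ and of $\mathbb{RP}^2\times\mathbb R$ are sums of Thrall's higher Lie characters. No comparable description is known for surfaces of positive genus, or for the moduli spaces of curves $\mathcal M_{g,n}$. We prove a family of sharp vanishing inequalities for the $\mathfrak S_n$-multiplicities in the cohomology of these spaces, and compute every multiplicity for which equality holds. It follows that, in each fixed genus $g\ge1$, every Kronecker coefficient and every coefficient of a plethysm $s_\lambda[h_2]$ is a stable multiplicity in $H^*(\mathcal M_{g,n})$ and in the cohomology of pure surface braid groups. The same holds for the multiplicities in $\mathrm{Lie}_{(a^b)}$ with $a$ odd.

## 1. Introduction

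This paper links two decomposition problems for the symmetric group $\mathfrak S_n$. One asks for the irreducible constituents of the cohomology of a configuration space. The other asks for those of a tensor product of two irreducible representations. We show that, for surfaces of positive genus, the first problem contains the second.

### Overview

All cohomology has complex coefficients. Write $S^\mu$ for the irreducible $\mathfrak S_n$-module indexed by $\mu\vdash n$, and $\mu'$ for the conjugate partition. For a manifold $M$, Farb [Far, Problem 2.1] asks for the multiplicities
$$[H^i(\mathrm{Conf}_nM):S^\mu].$$

For $M=\mathbb R^3$, each cohomology group is a sum of the higher Lie characters $\mathrm{Lie}_\lambda$ of Thrall [Thr]. Aguiar, Brauner and Reiner [ABR] proved the same for $M=\mathbb{RP}^2\times\mathbb R$, and offered it as a model for other spaces. In both cases, only a problem about symmetric functions remains.

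Let $\Sigma_{g,p}$ be a closed oriented surface of genus $g$ with $p\ge0$ points removed. For $g\ge1$, Lie characters describe only a complex whose homology is $H^*(\mathrm{Conf}_n\Sigma_{g,p})$ [Tot, Pet], and the rank of its differential is not known in general. The multiplicity of the trivial representation has been computed [BC, DK]. Multiplicities stabilize as the first row of $\mu$ grows, both for surfaces [Chu] and for $\mathcal M_{g,n}$ [JR]. The two-step truncation of the complex was studied by Getzler [Get], and its homology is described by the work of Sam, Snowden and Weyman [SSW]. Our results concern the full complex.

Throughout, $n\ge3$ and
$$X_n\ \text{ denotes either }\ \mathrm{Conf}_n\Sigma_{g,p}\ \text{ or }\ \mathcal M_{g,n}.$$

### The surface story

Put $\mathrm{Kron}(\alpha,\beta,\gamma)=[S^\alpha\otimes S^\beta:S^\gamma]$. Partitions are padded with zeros when they are added.

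**Theorem 1.1.** *Let $g\ge1$.*

*(i) Let $\lambda\vdash m$ and $\nu\vdash 2m$. Choose positive integers $r,s$ with $r\ge\ell(\nu)$, $r^2\ge\ell(\lambda)$ and $s\ge\max(8gr,\lambda_1)$. For any $t\ge0$, put $A=r^2+r+s-1-2g$ and*
$$\kappa=\big(\nu+(A^r),\ \lambda'+((r+1)^s),\ 1^t\big),\qquad n=|\kappa|,\qquad i=4\binom{r+1}3+\binom r2+rs+2m.$$
*Then $S^{\kappa'}$ does not occur in $H^*(X_n)$ below degree $i$, and*
$$[H^i(X_n):S^{\kappa'}]=\langle s_\lambda[h_2],s_\nu\rangle .$$

*(ii) For $\alpha,\beta,\gamma\vdash m$, there is an explicit choice of the data in (i), with $n-t=O(m^3+gm^2)$, for which*
$$[H^i(X_n):S^{\kappa'}]=\mathrm{Kron}(\alpha,\beta,\gamma).$$

The parameter $t$ lengthens the first row of $\kappa'$ and does not affect $i$. So these are stable multiplicities.

Finding combinatorial rules for plethysm and Kronecker coefficients is a long-standing problem; see Stanley [Sta, Problems 9 and 10], and [K1, K2] for recent partial results. With partitions written in unary, Theorem 1.1 is a polynomial-time reduction. Positivity of Kronecker coefficients is NP-hard by Ikenmeyer, Mulmuley and Walter [IMW], so we obtain the following.

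**Corollary 1.2.** *Fix $g\ge1$ and one of the families $X_n$. It is NP-hard to decide whether $S^\mu$ occurs in $H^i(X_n)$. If the multiplicities $[H^i(X_n):S^\mu]$ lie in $\#\mathsf P$, then so do all Kronecker coefficients and all coefficients of the plethysms $s_\lambda[h_2]$. Both statements also hold for the stable multiplicities.*

Theorem 1.1 is a special case of a general computation. Let $V=V_1\oplus\dots\oplus V_q$ have an ordered basis of *letters*, listed block by block. Give the letters of the successive blocks strictly increasing positive integer *heights*. Height extends additively to weights; write $\mathrm{ht}$ for it.

Put $G=\prod_jGL(V_j)$. Let $L$ be the free Lie algebra on $V$, and $L_h$ its part of height $h$. For a positive integer $c$, define:

- $\rho$, the weight of $\det(L_{<2c})\otimes\det(L_{<c})^{-2g}$;
- $k_0=\dim L_{<2c}-2g\dim L_{<c}$;
- the $G$-module $\Phi=L_{2c}/[L_c,L_c]$ if $g\ge1$, and $\Phi=L_{2c}$ if $g=0$.

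**Theorem 1.3.** *Let $g\ge0$, and assume that $V$ has at least $4gc\dim L_{<c}$ letters of height $c$. Let $\kappa\vdash n$ have at most $\dim V$ parts, and put $j=n-i-k_0$.*

*(i) If $\mathrm{ht}(\kappa-\rho)<2cj$, then $S^{\kappa'}$ does not occur in $H^i(X_n)$.*

*(ii) If $\mathrm{ht}(\kappa-\rho)=2cj$, then $[H^i(X_n):S^{\kappa'}]$ is the multiplicity in $\bigwedge^j\Phi$ of the irreducible $G$-module of highest weight $\kappa-\rho$.*

Here $\bigwedge^j\Phi=0$ for $j<0$. The answer does not depend on the punctures. For $g\ge1$, it depends on the genus only through the shifts $\rho$ and $k_0$.

### Connection to Thrall's higher Lie characters

Another choice of heights recovers higher Lie characters with a repeated odd part. Their irreducible decomposition is open in general; see [HJKY] for the case of two parts.

**Theorem 1.4.** *Let $g\ge0$, let $a\ge3$ be odd, and let $\mu\vdash ab$ with $b\ge1$. There are explicit integers $r,s,A,B,i$, polynomially bounded in $b$ for fixed $a$ and $g$, with the following property. For every $t\ge0$, the partition $\kappa=(\mu'+(A^r),B^s,1^t)$ satisfies*
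$$[H^i(X_{|\kappa|}):S^{\kappa'}]=[\mathrm{Lie}_{(a^b)}:S^\mu],$$
*and $S^{\kappa'}$ occurs in no lower degree.*

We do not solve Thrall's problem, and we do not compute the multiplicities with $\mathrm{ht}(\kappa-\rho)>2cj$.

Two ideas in the proofs are borrowed:

- Multiplicities at extremal weights can be computed on a Levi subgroup; see Brion [Bri].
- An extremal vector in an exterior power contains all basis vectors below a threshold. This underlies the hardness results in [IMW] and in Fischer and Ikenmeyer [FI].

In positive genus these ideas do not suffice, because the extremal vectors of the complex are not cycles. Our main step is to find the extremal vectors of its homology.

### Organization

- Section 2 recalls extremal weights, free Lie algebras, and a Koszul complex for $\Sigma_{g,1}$.
- Section 3 computes the extremal homology of that complex.
- Section 4 passes to the other surfaces and to $\mathcal M_{g,n}$, proving Theorem 1.3.
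- Section 5 proves Theorem 1.1.
- Section 6 proves Theorem 1.4 and an analogue for the peak representations of [ABR].

## 2. Background

### 2.1. Weights of least height

Write $\mathbb S_\kappa V$ for the Schur module of highest weight $\kappa$. In the next lemma, the heights of the blocks may be any strictly increasing real numbers.

**Lemma 2.1.** *The weights of $\mathbb S_\kappa V$ have height at least $\mathrm{ht}(\kappa)$. The part of height $\mathrm{ht}(\kappa)$ is the irreducible $G$-module of highest weight $\kappa$.*

*Consequently, let $M$ be a sum of Schur modules all of whose weights have height at least $\eta$. Then the highest weights of the $G$-module $M_\eta$ are exactly the highest weights of $M$ of height $\eta$, with the same multiplicities. In particular, they are partitions.*

*Proof.* The module $\mathbb S_\kappa V$ is generated from its highest weight vector by lowering operators. Those coming from $G$ preserve height, and the others increase it. ∎

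### 2.2. Free Lie algebras

Let $\mathfrak L$ be the free Lie algebra on $V^*$. From now on we realize the $GL(V)$-module $L$ as the graded dual of $\mathfrak L$. For $g\ge1$, this identifies $\Phi$ with the annihilator of $[\mathfrak L_c,\mathfrak L_c]$ in $L_{2c}$.

We use three facts.

- **(L1)** If a letter $q$ does not occur in a nonzero Lie element $y$, then $[y,q]\ne0$.
- **(L2)** The bracket $\bigwedge^2\mathfrak L_c\to\mathfrak L_{2c}$ is injective.
- **(L3)** The part of the free Lie algebra on $E\oplus C$ of degree $j$ in $E$ and degree $1$ in $C$ is $E^{\otimes j}\otimes C$.

The first two follow by expanding in words. For (L2), note that a word has at most one prefix of height $c$. The third is Lazard elimination [Reu].

Write $\mathrm{Lie}_a(E)$ for the degree $a$ part of the free Lie algebra on $E$, and $\mathsf{lie}_a$ for its character. The Frobenius characteristic of $\mathrm{Lie}_\lambda$ is $\prod_ah_{m_a}[\mathsf{lie}_a]$, where $m_a$ is the number of parts of $\lambda$ equal to $a$. For odd $a$, only odd power sums occur in $\mathsf{lie}_a$. Hence
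$$\omega\big(h_b[\mathsf{lie}_a]\big)=e_b[\mathsf{lie}_a]\qquad(a\text{ odd}).\tag{2.1}$$

### 2.3. The Koszul complex of a once-punctured surface

For a surface $\Sigma$ and $k\in\mathbb Z$, put
$$\mathcal H_k(\Sigma)=\bigoplus_{n\ge0}\big(H^{n-k}(\mathrm{Conf}_n\Sigma)\otimes\mathrm{sgn}\big)\otimes_{\mathfrak S_n}V^{\otimes n}.$$
By Schur–Weyl duality, if $\kappa\vdash n$ has at most $\dim V$ parts, then
$$[\mathcal H_k(\Sigma):\mathbb S_\kappa V]=[H^{n-k}(\mathrm{Conf}_n\Sigma):S^{\kappa'}].\tag{2.2}$$

Let $H=H^1(\Sigma_{g,1})$, with a symplectic basis indexed by $\pm1,\dots,\pm g$. Define
$$R=\mathrm{Sym}(L\otimes H),\qquad K_k=R\otimes\textstyle\bigwedge^kL .$$
Choose a basis of $L$ consisting of weight vectors and containing the letters. It gives polynomial generators $x_{u,a}$ and exterior generators $\psi_w$ of $K$. Let $\{u^*\}$ be the dual basis of $\mathfrak L$, and put
$$\langle u,v\rangle=\sum_{a=1}^g(x_{u,a}x_{v,-a}-x_{u,-a}x_{v,a}),\qquad f_w=\sum_{u<v}w([u^*,v^*])\,\langle u,v\rangle .$$
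The differential on $K$ is
$$d=\sum_wf_w\,\partial_w,\qquad\text{where }\partial_w=\partial/\partial\psi_w .$$
It is independent of the bases and commutes with $GL(V)\times Sp(H)$.

**Proposition 2.2.** *There is an isomorphism of $GL(V)$-modules $\mathcal H_k(\Sigma_{g,1})\cong H_k(K)$. More precisely, $\mathcal H_k(\Sigma_{g,1})$ has a filtration whose graded pieces are the parts of $H_k(K)$ of fixed degree in the variables $x$. Orientation-preserving diffeomorphisms preserve this filtration, and act on the graded pieces through $Sp(H)$.*

This is a restatement of known results. Totaro [Tot, Theorem 1] describes the Leray spectral sequence of $\mathrm{Conf}_n\Sigma\subset\Sigma^n$. Its second page is a sum over set partitions. A block of size $a$ contributes $H^*(\Sigma)\otimes\mathrm{sgn}\otimes\mathrm{Lie}_{(a)}^*$, shifted in degree by $a-1$. The differential splits a block by the Lie cobracket and inserts the diagonal class.

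After the sign twist, this page is the Chevalley–Eilenberg cochain complex of $H^*_c(\Sigma)\otimes\mathfrak L$; see [Get, §2] and [Pet]. For $\Sigma_{g,1}$, that complex is $K$. Since $H^i(\Sigma_{g,1})$ is pure of weight $i$, Totaro's weight argument shows that all later differentials vanish; see [CH, §3]. The last assertion is the naturality of the spectral sequence.

## 3. Koszul homology of least energy

Assume the hypothesis of Theorem 1.3. Define the *energy* of a weight vector in $K_k$ or $\mathcal H_k(\Sigma)$ to be its height minus $2ck$. Then:

- $x_{u,a}$ has energy $\mathrm{ht}(u)>0$;
- $\psi_w$ has energy $\mathrm{ht}(w)-2c$;
- $d$ raises energy by $2c$.

Put
$$e_0=\mathrm{ht}(\rho)-2ck_0=\sum_{\mathrm{ht}(w)<2c}(\mathrm{ht}(w)-2c)+2g\sum_{\mathrm{ht}(u)<c}(2c-\mathrm{ht}(u)),\tag{3.1}$$
where the sums run over basis vectors of $L$.

**Theorem 3.1.** *The homology $H(K)$ vanishes in energies below $e_0$. The part of $H_{k_0+j}(K)$ of energy $e_0$ is isomorphic as a $G$-module to $\bigwedge^j\Phi$ twisted by the character $\rho$. It lies in a single degree in the variables $x$, and $Sp(H)$ acts trivially on it.*

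For $g=0$ this is immediate, since $K=\bigwedge L$ with zero differential. Assume $g\ge1$. We first treat the subcomplex
$$K'=R\otimes\textstyle\bigwedge L_{<2c}.$$

### 3.1. Light variables and their partners

Call $x_{u,a}$ *light* if $\mathrm{ht}(u)<c$. List the light variables as $x_1,\dots,x_N$, where $N=2g\dim L_{<c}$.

By hypothesis, we can choose distinct letters $q(i,l)$ of height $c$, for $1\le i\le N$ and $1\le l\le 2c$. If $x_i=x_{u,a}$, define its *partners* to be
$$z_{i,l}=x_{q(i,l),-a}.$$
The partners are distinct variables, and none of them is light.

**Lemma 3.2.** *The basis of $L$ can be chosen to contain distinct vectors $w(i,l)$, of height $\mathrm{ht}(x_i)+c$, such that*
$$f_{w(i,l)}=\pm x_iz_{i,l}+(\text{monomials containing no partner}).\tag{3.2}$$

*Proof.* Write $x_i=x_{u,a}$ and $q=q(i,l)$. All letters occurring in $u$ have height less than $c$. By (L1), the map $y\mapsto[y,q^*]$ is injective on the weight space of $u^*$. So there is $w\in L$, of weight $\mathrm{wt}(u)+\mathrm{wt}(q)$, with $w([v^*,q^*])=\delta_{u,v}$ for all basis vectors $v$ of the same weight as $u$. Put $w(i,l)=w$.

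The only letter of height $c$ occurring in $w$ is $q$. Hence the only partner that can occur in $f_w$ is $z_{i,l}$, and our choice of $w$ makes its coefficient $\pm x_i$.

The vectors $w(i,l)$ have distinct weights, and their heights exceed $c$. They can therefore be included in a weight basis without changing the basis of $L_{\le c}$. ∎

### 3.2. An upper bound

**Lemma 3.3.** *The homology $H(K')$ vanishes in energies below $e_0$, and has dimension at most one in energy $e_0$.*

*Proof.* Introduce an auxiliary degree on $K'$. Give degree $1$ to each $z_{i,l}$ and each $\psi_{w(i,l)}$. Give degree $0$ to all other polynomial generators, and degree $3$ to all other exterior generators.

By (3.2), $d$ does not increase this degree. The part of $d$ that preserves it is
$$d_0=\sum_{i=1}^Nx_i\delta_i,\qquad\text{where }\delta_i=\sum_{l=1}^{2c}\pm z_{i,l}\,\partial_{w(i,l)} .$$
Each weight space of $K'$ is finite-dimensional. The spectral sequence of the filtration therefore bounds $\dim H_k(K',d)$ by $\dim H_k(K',d_0)$ in each weight. It suffices to prove the lemma for $d_0$.

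Put
$$P_i=\mathbb C[z_{i,1},\dots,z_{i,2c}]\otimes\textstyle\bigwedge(\psi_{w(i,1)},\dots,\psi_{w(i,2c)}).$$
The complex $(K',d_0)$ is the tensor product of the complexes $(\mathbb C[x_i]\otimes P_i,\ x_i\delta_i)$ and one further factor with zero differential. In that last factor, the least energy is attained only on the line spanned by the product of all its exterior generators.

Now $(P_i,\delta_i)$ is the Koszul complex of a set of variables, so its homology is $\mathbb C\cdot1$. It follows that
$$H(\mathbb C[x_i]\otimes P_i,\ x_i\delta_i)=\mathbb C[x_i]\cdot1\ \oplus\ \operatorname{im}\delta_i .$$
The first summand has nonnegative energy.

Let $h=\mathrm{ht}(x_i)$, so $0<h\le c-1$. Each $\psi_{w(i,l)}$ has energy $h-c$. The least energy in $P_i$ is therefore $2c(h-c)$, and it is attained only on the line spanned by their product. The map $\delta_i$ is nonzero on this line, and it raises energy by $2c-h$. Thus the least energy in $\operatorname{im}\delta_i$ is
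$$2c(h-c)+(2c-h)\ \le\ -h\ <\ 0,$$
and it is attained on a line.

By the Künneth formula, the least energy in $H(K',d_0)$ is attained on a line. Its value is the sum of the energies of all exterior generators of $K'$, plus $\sum_i(2c-\mathrm{ht}(x_i))$. By (3.1), this is $e_0$. ∎

### 3.3. The extremal cycle

Each monomial of $f_w$ is a product of two variables whose heights add up to $\mathrm{ht}(w)$. If $\mathrm{ht}(w)<2c$, at least one of the two is light. Assign each such monomial to one light variable dividing it. This gives expressions $f_w=\sum_ix_i\,y_{i,w}$, where the $y_{i,w}$ are linear forms. On $K'$ we then have
$$d=\sum_{i=1}^Nx_i\theta_i,\qquad\text{where }\theta_i=\sum_{\mathrm{ht}(w)<2c}y_{i,w}\,\partial_w .\tag{3.3}$$

The operators $\theta_i$ are $R$-linear, anticommute, and square to zero. Each is homogeneous for the maximal torus of $GL(V)\times Sp(H)$, with weight opposite to that of $x_i$.

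Let $\Omega$ be the product of all $\psi_w$ with $\mathrm{ht}(w)<2c$, and define
$$\Theta=\theta_1\theta_2\cdots\theta_N\,\Omega .$$
By (3.3), $\Theta$ is a cycle. It has weight $\rho$ and exterior degree $k_0$, and hence energy $e_0$.

**Lemma 3.4.** *The annihilator in $R$ of the class $[\Theta]\in H(K')$ is the ideal $I=(x_1,\dots,x_N)$. In particular, $[\Theta]$ spans the part of $H(K')$ of energy $e_0$.*

*Proof.* Applying (3.3) to $\theta_1\cdots\widehat{\theta_i}\cdots\theta_N\Omega$ gives $\pm x_i\Theta$. So $I$ annihilates $[\Theta]$.

For the converse, consider the exterior monomial obtained from $\Omega$ by omitting $\psi_{w(1,1)},\dots,\psi_{w(N,1)}$. Its coefficient in $\Theta$ is $\pm\det(y_{i,w(i',1)})_{i,i'}$. Set all variables other than the partners equal to zero. By (3.2), the matrix becomes diagonal, with determinant $\pm\prod_iz_{i,1}$. Therefore $\Theta\notin IK'$.

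All boundaries lie in $IK'$, and $K'/IK'$ is a free module over the domain $R/I$. Hence $F\Theta$ can be a boundary only if $F\in I$. The last assertion now follows from Lemma 3.3. ∎

**Example 3.5.** Take $g=1$ and $c=2$, with one letter $e$ of height $1$ and letters $q_1,\dots,q_s$ of height $2$. There are two light variables. Up to sign,
$$\Theta=\sum_{a<b}\langle q_a,q_b\rangle\,\partial_{eq_a}\partial_{eq_b}\,\Omega,$$
where $eq_a$ is the basis vector dual to $[e^*,q_a^*]$. The equation $d\Theta=0$ is the three-term Plücker relation. Compare the invariant class on four points in [Get].

### 3.4. The remaining exterior generators

*Proof of Theorem 3.1.* Filter $K=K'\otimes\bigwedge L_{\ge2c}$ by the subcomplexes $K'\otimes\bigwedge^{\le j}L_{\ge2c}$. This filtration is finite in each weight. Its spectral sequence has
$$E^1=H(K')\otimes\textstyle\bigwedge L_{\ge2c}.$$
By Lemmas 3.3 and 3.4, $E^1$ vanishes below energy $e_0$, and its part of energy $e_0$ is $[\Theta]\otimes\bigwedge L_{2c}$. This proves the vanishing assertion.

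All differentials raise energy, so nothing of energy $e_0$ is hit by one. It remains to find which elements $[\Theta]\otimes\varphi$ survive.

*Necessity.* Choose the basis of $L_{2c}$ to extend a basis of $\Phi$. For $w\in L_{2c}$, let $\bar f_w$ be the image of $f_w$ in $R/I$. Explicitly,
$$\bar f_w=\sum_{\substack{u<v\\ \mathrm{ht}(u)=\mathrm{ht}(v)=c}}w([u^*,v^*])\,\langle u,v\rangle .$$
Since $g\ge1$, the quadrics $\langle u,v\rangle$ with $u<v$ are linearly independent. So the kernel of $w\mapsto\bar f_w$ is $\Phi$.

We have
$$d^1([\Theta]\otimes\varphi)=\pm\sum_w[f_w\Theta]\otimes\partial_w\varphi .$$
By Lemma 3.4, the classes $[f_w\Theta]$ vanish for $w\in\Phi$ and are linearly independent for the remaining basis vectors of $L_{2c}$. Thus $d^1([\Theta]\otimes\varphi)=0$ exactly when $\varphi\in\bigwedge\Phi$.

*Sufficiency.* For $w\in\Phi$ we have $f_w\in I$. So the construction (3.3) extends to the subcomplex $K'\otimes\bigwedge\Phi$, giving $d=\sum_ix_i\tilde\theta_i$ there. Each $\tilde\theta_i$ is $\theta_i$ plus terms that lower the degree in $\Phi$. For $\varphi\in\bigwedge^j\Phi$, the element
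$$\Theta_\varphi=\tilde\theta_1\cdots\tilde\theta_N(\Omega\wedge\varphi)$$
is a cycle. It equals $\Theta\wedge\varphi$ modulo lower filtration. Hence $[\Theta]\otimes\varphi$ survives.

We conclude that $\varphi\mapsto[\Theta_\varphi]$ maps $\bigwedge^j\Phi$ isomorphically onto the part of $H_{k_0+j}(K)$ of energy $e_0$. This map shifts weights by $\rho$. Comparing characters gives the asserted isomorphism of $G$-modules.

Finally, every $\Theta_\varphi$ has degree $N$ in the variables $x$. It has weight zero for $Sp(H)$, because the symplectic weights of the light variables add up to zero. A finite-dimensional $Sp(H)$-module with only the zero weight is trivial. ∎

## 4. Proof of Theorem 1.3: punctures and moduli spaces

We first show that punctures do not affect the part of least energy.

**Lemma 4.1.** *Let $\Sigma=\Sigma_{g,p}$, and let $\Sigma^\circ\subset\Sigma$ be the complement of a point. If one of $\mathcal H_*(\Sigma)$ and $\mathcal H_*(\Sigma^\circ)$ vanishes in energies below $e_0$, then so does the other. In that case restriction is an isomorphism in energy $e_0$.*

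*Proof.* The complement of $\mathrm{Conf}_n\Sigma^\circ$ in $\mathrm{Conf}_n\Sigma$ is a disjoint union of $n$ copies of $\mathrm{Conf}_{n-1}\Sigma^\circ$. It is a closed submanifold with oriented normal bundle of rank two. The Gysin sequences assemble into exact sequences of $GL(V)$-modules
$$V\otimes\mathcal H_{k+1}(\Sigma^\circ)\longrightarrow\mathcal H_k(\Sigma)\longrightarrow\mathcal H_k(\Sigma^\circ)\longrightarrow V\otimes\mathcal H_k(\Sigma^\circ).$$

Suppose the vanishing holds for $\Sigma^\circ$. Since letters have positive height, both outer terms lie in heights greater than $e_0+2ck$. So the middle map is an isomorphism in all energies up to and including $e_0$.

Suppose instead that the vanishing holds for $\Sigma$. Let $\eta$ be the least height occurring in a nonzero $\mathcal H_k(\Sigma^\circ)$. The last term is zero in height $\eta$, so the middle map is surjective in that height. Hence $\eta\ge e_0+2ck$, and the previous case applies. ∎

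*Proof of Theorem 1.3.* **Configuration spaces.** Combine Proposition 2.2, Theorem 3.1 and Lemma 4.1. For every $p\ge0$, the module $\mathcal H_{k_0+j}(\Sigma_{g,p})$ lies in heights at least
$$e_0+2c(k_0+j)=\mathrm{ht}(\rho)+2cj .$$
Its part of exactly this height is $\bigwedge^j\Phi$ twisted by $\rho$. Both assertions now follow from Lemma 2.1 and (2.2).

**Moduli spaces.** Put $\Sigma=\Sigma_{g,0}$. Every mapping class of $\Sigma$ has a representative fixing a chosen point, and the restriction in Lemma 4.1 commutes with such a representative. By Proposition 2.2 and the last sentence of Theorem 3.1, it acts trivially in energy $e_0$ on $\mathcal H_*(\Sigma_{g,1})$. So the mapping class group acts trivially in energy $e_0$ on $\mathcal H_*(\Sigma)$.

Consider the Borel fibration
$$\mathrm{Conf}_n\Sigma\longrightarrow\mathrm{Conf}_n\Sigma\,/\!\!/\,\mathrm{Diff}^+(\Sigma)\longrightarrow B\mathrm{Diff}^+(\Sigma).$$
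For $n\ge3$, its total space is a classifying space for the pure mapping class group of $\Sigma$ with $n$ marked points (see [EE]). It therefore has the $\mathfrak S_n$-equivariant rational cohomology of $\mathcal M_{g,n}$. The group $\mathfrak S_n$ acts along the fibers, so we may take the $S^{\kappa'}$-isotypic part of the Serre spectral sequence.

Suppose $\mathrm{ht}(\kappa-\rho)\le2cj$. Decreasing $i$ increases $j$, so by the case already proved, the rows below row $i$ vanish. The multiplicity space of $S^{\kappa'}$ in $H^i(\mathcal M_{g,n})$ is therefore the space of mapping class group invariants in its multiplicity space in $H^i(\mathrm{Conf}_n\Sigma)$.

The latter is the space of highest weight vectors of weight $\kappa$ in $\mathcal H_{n-i}(\Sigma)$. In case (i) it is zero. In case (ii) it lies in energy $e_0$, so all of it is invariant. ∎

The action of the mapping class group on the whole of $H^*(\mathrm{Conf}_n\Sigma)$ is far from trivial; see Dupont and Hain [DH].

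## 5. Proof of Theorem 1.1: plethysm and Kronecker coefficients as multiplicities

*Proof of Theorem 1.1(i).* Take $c=2$ and $V=E\oplus C\oplus D$, with dimensions $r,s,t$ and heights $1,2,4$. Since $L_{<2}=E$ and $s\ge8gr$, Theorem 1.3 applies. By (L3),
$$\begin{aligned}
L_1&=E, & L_2&=\textstyle\bigwedge^2E\oplus C,\\
L_3&=\mathrm{Lie}_3(E)\oplus(E\otimes C), & L_4&=\mathrm{Lie}_4(E)\oplus(E^{\otimes2}\otimes C)\oplus\textstyle\bigwedge^2C\oplus D .
\end{aligned}$$
By (L2), $\Phi$ is obtained from $L_4$ by removing
$$\textstyle\bigwedge^2L_2=\mathbb S_{(2,1,1)}E\oplus(\bigwedge^2E\otimes C)\oplus\bigwedge^2C .$$
Since $\mathrm{Lie}_4(E)=\mathbb S_{(3,1)}E\oplus\mathbb S_{(2,1,1)}E$, this leaves
$$\Phi\cong\mathbb S_{(3,1)}E\ \oplus\ (\mathrm{Sym}^2E\otimes C)\ \oplus\ D .\tag{5.1}$$

The exponent of $\det E$ in $\det L_{<4}$ is $1+(r-1)+(r^2-1)+s$. The exponent of $\det C$ is $1+r$. Therefore
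$$\rho=(A^r,(r+1)^s,0^t),\qquad k_0=r+\binom r2+s+\frac{r^3-r}3+rs-2gr .$$

The sequence $\kappa$ is a partition, because $\lambda'_1+r+1\le r^2+r+1\le A$. The difference $\kappa-\rho=(\nu,\lambda',1^t)$ has height $4(m+t)$. So equality holds in Theorem 1.3 for $j=m+t$. Since $n=rA+s(r+1)+3m+t$, the corresponding degree is
$$n-k_0-m-t=\frac{2(r^3-r)}3+\binom r2+rs+2m=i .$$
Theorem 1.3(i) gives the vanishing in lower degrees.

It remains to find the multiplicity of $\mathbb S_\nu E\otimes\mathbb S_{\lambda'}C\otimes\det D$ in $\bigwedge^{m+t}\Phi$. The degrees in $C$ and $D$ force exactly $m$ factors from the second summand of (5.1) and $t$ factors from the third. None then come from the first. By the dual Cauchy identity,
$$\textstyle\bigwedge^m(\mathrm{Sym}^2E\otimes C)=\bigoplus_{\tau\vdash m}\mathbb S_\tau(\mathrm{Sym}^2E)\otimes\mathbb S_{\tau'}C .$$
So the multiplicity is $\langle s_\lambda[h_2],s_\nu\rangle$. ∎

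**Example 5.1.** Take $g=1$, $r=1$, $s=8$ and $m=0$. Then $\kappa=(7,2^8,1^t)$ and $i=8$. For every $n\ge23$, the module $S^{(n-14,\,9,\,1^5)}$ occurs exactly once in $H^8(\mathcal M_{1,n})$, and in no lower degree.

Part (ii) needs an elementary identity of the kind used in [FI].

**Lemma 5.2.** *Let $\alpha,\beta,\gamma\vdash m$, and put $b=\binom{m+1}2$. Define $\lambda=(m^b,\gamma)$ and $\nu=(\alpha+((2b)^m),\beta)$. Then*
$$\langle s_\lambda[h_2],s_\nu\rangle=\mathrm{Kron}(\alpha,\beta,\gamma).$$

*Proof.* Let $E=E_0\oplus E_1$, where $E_h$ has dimension $m$ and height $h$. Then $\mathrm{Sym}^2E$ has blocks $\mathrm{Sym}^2E_0$, $E_0\otimes E_1$ and $\mathrm{Sym}^2E_1$, of heights $0,1,2$. The first block has dimension $b$.

Apply Lemma 2.1 to $GL(\mathrm{Sym}^2E)$. The least height in $\mathbb S_\lambda(\mathrm{Sym}^2E)$ is $m$, and the part of that height is
$$\det(\mathrm{Sym}^2E_0)^m\otimes\mathbb S_\gamma(E_0\otimes E_1)=(\det E_0)^{2b}\otimes\bigoplus_{\sigma,\tau}\big(\mathbb S_\sigma E_0\otimes\mathbb S_\tau E_1\big)^{\oplus\mathrm{Kron}(\sigma,\tau,\gamma)} .$$
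Now apply Lemma 2.1 to $GL(E)$. ∎

*Proof of Theorem 1.1(ii).* Apply part (i) to the partitions $\lambda,\nu$ of Lemma 5.2, with $r=2m$ and $s=16gm$. The hypotheses hold, since $\ell(\nu)\le2m$, $\ell(\lambda)\le b+m\le4m^2$ and $\lambda_1=m$. Finally,
$$n-t=rA+s(r+1)+3|\lambda|=O(m^3+gm^2).\qquad∎$$

## 6. Proof of Theorem 1.4: higher Lie characters as multiplicities

Let $a\ge3$ be odd and $\mu\vdash ab$. Let $E$ have dimension $r\ge\mu_1$, and put $d_l=\dim\mathrm{Lie}_l(E)$. Then $\det\mathrm{Lie}_l(E)=(\det E)^{ld_l/r}$.

*Proof of Theorem 1.4.* Take $r=ab$ and $c=a$. Let $V=E\oplus C\oplus D$, with heights $2,a,2a$ and dimensions $r,s,t$, where
$$s=1+4ga\sum_{l<a/2}d_l .$$
Since $a$ is odd,
$$L_{<a}=\bigoplus_{l<a/2}\mathrm{Lie}_l(E),\qquad L_a=C,\qquad L_{<2a}=\bigoplus_{l<a}\mathrm{Lie}_l(E)\ \oplus\bigoplus_{0\le l<a/2}E^{\otimes l}\otimes C,$$
and $L_{2a}=\mathrm{Lie}_a(E)\oplus\bigwedge^2C\oplus D$. So Theorem 1.3 applies. We have $\Phi\cong\mathrm{Lie}_a(E)\oplus D$ for $g\ge1$, with an extra summand $\bigwedge^2C$ for $g=0$. Also $\rho=(A^r,B^s,0^t)$, where
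$$A=\sum_{l<a}\frac{ld_l}r+s\sum_{l<a/2}l\,r^{l-1}-2g\sum_{l<a/2}\frac{ld_l}r,\qquad B=\sum_{0\le l<a/2}r^l .$$

By Theorem 3.1 with $j=0$ and the last sentence of Lemma 2.1, $\rho$ is a partition. Hence $\kappa=(\mu'+(A^r),B^s,1^t)$ is a partition too.

The difference $\kappa-\rho=(\mu',0^s,1^t)$ has height $2a(b+t)$. So equality holds in Theorem 1.3 for $j=b+t$, which corresponds to the degree
$$i=|\rho|-k_0+(a-1)b .$$
This does not depend on $t$, and Theorem 1.3(i) gives the vanishing in lower degrees.

Since the degree in $C$ is zero, the multiplicity in degree $i$ is that of $\mathbb S_{\mu'}E$ in $\bigwedge^b\mathrm{Lie}_a(E)$. By (2.1), it equals $[\mathrm{Lie}_{(a^b)}:S^\mu]$. The polynomial bounds follow from $d_l\le r^l$. ∎

### 6.1. The peak representations

Let $Z_n=\mathrm{Conf}_n(\mathbb{RP}^2\times\mathbb R)$. By [ABR, Theorem 1.2], $H^{2(n-k)}Z_n$ is the sum of the $\mathrm{Lie}_\lambda$ over all $\lambda\vdash n$ with exactly $k$ odd parts. There is no differential, so the analogue of Theorem 1.4 is simpler.

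**Proposition 6.1.** *With sums over odd $l<a$, put $A=\sum ld_l/r$, $k=b+\sum d_l$ and $n=ab+rA$. Let $\kappa=\mu'+(A^r)$. Then*
$$[H^{2(n-k)}Z_n:S^{\kappa'}]=[\mathrm{Lie}_{(a^b)}:S^\mu].$$
*In particular, for $a=3$ one has $[H^{4b}Z_{r+3b}:S^{(r,\mu)}]=[\mathrm{Lie}_{(3^b)}:S^\mu]$.*

*Proof.* Let $\lambda\vdash n$ have $k$ odd parts, and $m_l$ parts equal to $l$. Apply $\omega$ to the characteristic of $\mathrm{Lie}_\lambda$ and evaluate in $r$ variables. By (2.1), the result is zero unless $m_l\le d_l$ for every odd $l$. In that case
$$n-ak=\sum_{l\text{ odd}}(l-a)m_l+\sum_{l\text{ even}}l\,m_l\ \ge\sum_{l<a,\ l\text{ odd}}(l-a)d_l .$$
Our choice of $n$ and $k$ makes this an equality. So $m_l=d_l$ for odd $l<a$, $m_a=b$, and $\lambda$ has no other parts. The only surviving term is therefore the character of $(\det E)^A\otimes\bigwedge^b\mathrm{Lie}_a(E)$. Now apply (2.1). ∎

**Remark 6.2.** The proof of Theorem 1.1 needs positive genus. For $g=0$, the summand $\mathrm{Sym}^2E\otimes C$ in (5.1) becomes $E^{\otimes2}\otimes C$, and one obtains the coefficients of $s_\lambda[p_1^2]$ instead. The argument of Lemma 5.2 then produces two copies of $E_0\otimes E_1$, and so gives a sum of products of Kronecker and Littlewood–Richardson coefficients. In positive genus, the intersection form removes one of the two copies. We do not know whether Theorem 1.1(ii) has an analogue for $\mathcal M_{0,n}$, for the peak representations, or for the higher Lie characters themselves.
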